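\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sgn}{\operatorname{sign}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\bfe}{\boldsymbol{e}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Equilibria of polynomial vector fields]{The Euler--Jacobi formula and the equilibria of polynomial vector fields in higher dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

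\begin{abstract}
How many attractors, repellers and saddles can a real polynomial vector field of degree $d$ have? In the plane, this question was answered by Itenberg and Shustin. We answer it in $\R^3$ to leading order in $d$. Besides the bounds of B\'ezout and Petrovsky, there is exactly one further restriction, which comes from the Euler--Jacobi formula weighted by the divergence. In every dimension $n\geq3$ we also determine, up to $O(d^{n-1})$, all possible numbers of attractors and repellers. For odd $n$ the answer involves the central Eulerian number. For instance, in $\R^3$ attractors and repellers together can account asymptotically for five sixths of the B\'ezout number, and for no more.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Some history and the problem}

In 1960, Berlinskii \cite{Ber60} noticed that the position of the equilibria of a quadratic vector field in the plane restricts their type.

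\smallskip

{\bf Theorem (Berlinskii):} Suppose that a quadratic vector field in $\R^2$ has exactly four equilibria. If they are the vertices of a convex quadrilateral, then saddles and non-saddles alternate along it. Otherwise, the inner point is of one of these two kinds and the three outer points are of the other.

\smallskip

The reason is an identity of Jacobi (see \cite{CGM93}). If $J$ is the Jacobian of the field, the sum of $h/J$ over the four points vanishes for every affine function $h$. So the numbers $1/J$ are the coefficients of the affine relation among the points, and their signs can be read off the picture. The general form of this identity is the following, see \cite[Chapter 5]{GH78}.

\begin{theorem}[Euler--Jacobi]\label{thm:EJ}
Let $f_1,\dots,f_n\in\C[x_1,\dots,x_n]$ have degree $d$ and exactly $d^n$ common zeros in $\C^n$, all of them simple, and let $J$ be their Jacobian. Then
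\[
\sum_{f(\xi)=0}\frac{h(\xi)}{J(\xi)}=0
\qquad\text{for every polynomial $h$ with }\deg h<n(d-1).
\]
\end{theorem}

Let now $X$ be a polynomial vector field on $\R^n$ of degree at most $d$. An equilibrium is a real zero of $X$. It is \emph{hyperbolic} if $DX$ has no eigenvalue on the imaginary axis there, and its \emph{Morse index} is then the number of eigenvalues with positive real part. We denote by $c_i=c_i(X)$ the number of hyperbolic equilibria of Morse index $i$, and we set $c(X)=(c_0,\dots,c_n)$. Thus $c_0$ counts the \emph{attractors} and $c_n$ the \emph{repellers}. The problem we study is: \emph{which vectors $c(X)$ occur in degree $d$?}

B\'ezout's theorem gives $\sum c_i\leq d^n$. Petrovsky and Oleinik \cite{PO49} found a way to turn Theorem~\ref{thm:EJ} into inequalities. Khovanskii \cite{Kho79} developed it into sharp bounds for the total index of a polynomial vector field, in $\R^n$ or in a region $\{q>0\}$. In particular, $\sum(-1)^ic_i=O(d^{n-1})$ when all equilibria are hyperbolic. For $n=2$, Itenberg and Shustin \cite{IS00} showed by patchworking that these two restrictions are essentially the only ones.

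As far as we know, the problem has remained open for every $n\geq3$, even to leading order in $d$. Khovanskii's extremal examples prescribe the sign of the Jacobian, which gives only the parity of the Morse index. Products of fields on planes and lines give about $2^{-\lceil n/2\rceil}d^n$ attractors. In this paper we solve the problem to leading order for $n=3$, and we do the same for the pair $(c_0,c_n)$ in every dimension.

\subsection{Attractors, repellers and the classification in dimension three}

The following example shows the phenomenon that governs odd dimensions.

\begin{example}\label{ex:quadratic}
Put $s=x_1+x_2+x_3$ and consider the quadratic field
\begin{align*}
\dot x_1&=-\delta\,\big(x_1(x_1-1)+\varepsilon s\big),\\
\dot x_2&=x_3(x_3-1)+\varepsilon x_1+\eta\, s(3-s),\\
\dot x_3&=\delta^2\,x_2(x_2-1),
\end{align*}
with $0<\delta\ll\eta\ll\varepsilon\ll1$. It has eight equilibria, close to the points of $\{0,1\}^3$. By Proposition~\ref{prop:indices} below, the three with $s\approx2$ are attractors and the three with $s\approx1$ are repellers. We get $c(X)=(3,1,1,3)$.

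On the other hand, no quadratic field in $\R^3$ has $c_0+c_3=8$. Indeed, $\dv X/J$ is positive at attractors and at repellers, while by Theorem~\ref{thm:EJ} its eight values add up to zero.
\end{example}

\begin{definition}
A polynomial vector field of degree at most $d$ on $\R^n$ is \emph{hyperbolic} if all its equilibria are hyperbolic. It is \emph{maximal} if, in addition, it has $d^n$ equilibria.
\end{definition}

For odd $n$ we set
\begin{equation}\label{eq:theta}
\theta_n=\vol\Big\{x\in[0,1]^n:\ \tfrac{n-1}2\leq x_1+\dots+x_n\leq\tfrac{n+1}2\Big\}.
\end{equation}
It is classical that $n!\,\theta_n$ is the central Eulerian number, which counts the permutations of $n$ letters with $(n-1)/2$ descents \cite{Sta77}. Thus $\theta_3=2/3$, $\theta_5=11/20$ and $\theta_7=151/315$. Throughout the paper, the constants implicit in $O(\cdot)$ depend only on $n$.

Our first main result describes attractors and repellers in all dimensions.

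\begin{theorem}\label{thm:A}
Let $n\geq3$ and $d\geq2$. Let $\mathcal R_n$ be the set of pairs $(a,r)$ of nonnegative real numbers such that
\[
\begin{array}{ll}
a+r\leq\frac12&\text{if $n$ is even,}\\[4pt]
a\leq\frac12,\quad r\leq\frac12,\quad a+r\leq\frac{1+\theta_n}2&\text{if $n$ is odd.}
\end{array}
\]
\begin{enumerate}
\item[i)] For every vector field of degree at most $d$ on $\R^n$, the pair $(c_0,c_n)/d^n$ satisfies these inequalities up to $O(1/d)$.
\item[ii)] For every $(a,r)\in\mathcal R_n$ there is a maximal vector field of degree $d$ with $c_0=ad^n+O(d^{n-1})$ and $c_n=rd^n+O(d^{n-1})$.
\end{enumerate}
Moreover, if $n$ is odd and $d$ is even, the largest possible number of attractors is exactly $d^n/2$.
\end{theorem}

The second one is the complete asymptotic classification in dimension three.

\begin{theorem}\label{thm:B}
Let $d\geq2$, and let $\mathcal P$ be the polytope of all $v\in\R_{\geq0}^4$ with
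\[
v_0+v_1+v_2+v_3\leq1,\qquad
v_0-v_1+v_2-v_3=0,\qquad
v_0-v_1-v_2+v_3\leq\tfrac23 .
\]
\begin{enumerate}
\item[i)] For every hyperbolic vector field $X$ of degree at most $d$ on $\R^3$, the vector $c(X)/d^3$ satisfies these three conditions up to $O(1/d)$.
\item[ii)] For every $v\in\mathcal P$ there is a hyperbolic vector field $X$ of degree at most $d$ on $\R^3$ with $c(X)=d^3v+O(d^2\log d)$.
\end{enumerate}
\end{theorem}

In both theorems, part i) follows from the inequality of Petrovsky, Oleinik and Khovanskii, applied with weight $1$ and with the divergence as weight. In the plane, the divergence was already inserted in the Euler--Jacobi formula in \cite{CGM93}. The main point is part ii).

Our construction uses three known ingredients. A grid cut by parallel hyperplanes is the kind of configuration that Khovanskii uses to prove the sharpness of his bounds. We arrange the equations as in a cyclic feedback system (cf.\ \cite{MS90}), and we separate time scales as Fisher and Fuller do \cite{FF58}. This is enough to produce $\lceil d^n/2\rceil$ attractors, and that special case may well be folklore. There are two new steps. The first is a perturbation that makes $n-1$ eigenvalues follow the sign of one prescribed polynomial of degree $d-1$. The second is a deformation that moves the outer points of the grid off the real space and preserves the signs at almost all the central ones.

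We do not determine the lower order terms, nor the whole vector $c(X)$ for $n\geq4$.

Section~\ref{sec:basics} collects notation and elementary facts. The restrictions are derived in Section~\ref{sec:residues}. In Section~\ref{sec:indices} we show how to prescribe Morse indices, and in Section~\ref{sec:fewer} how to reduce the number of real zeros. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Section~\ref{sec:proofs}, and Section~\ref{sec:open} lists some questions that remain.

\section{Basics on polynomial vector fields}\label{sec:basics}

\subsection{Regular systems}

A system $f=(f_1,\dots,f_n)$ of real polynomials of degree at most $d$ will be called \emph{regular} if its homogeneous parts of degree $d$ have no common zero in $\C^n\setminus\{0\}$ and all its complex zeros are simple. It then has exactly $d^n$ complex zeros. Regular systems form an open dense subset of the space of all real systems of degree at most $d$. Under a small real perturbation, the zeros of a regular system move continuously, the real ones stay real, and the others stay non-real.

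\subsection{The grid and its layers}

We write
\[
p(y)=\prod_{k=0}^{d-1}(y-k),\qquad
\Gamma=\{0,\dots,d-1\}^n,\qquad
s=x_1+\dots+x_n .
\]
Note that $p'(k)$ has sign $(-1)^{d-1-k}$ for $0\leq k\leq d-1$. For $j\in\Z$, the \emph{$j$-th layer} is the slab $\{j-\frac12<s<j+\frac12\}$. It contains at most $d^{n-1}$ points of $\Gamma$. For $e\geq0$, put
\[
W(e)=\#\{\xi\in\Gamma:\ |2s(\xi)-n(d-1)|\leq e\}.
\]
Then $W(0)\leq W(2)\leq3d^{n-1}$, and $W(0)=0$ if $n(d-1)$ is odd.

For odd $n$, we call \emph{central} the $d-1$ layers with
\[
\tfrac12(n-1)(d-1)\leq j<\tfrac12(n+1)(d-1).
\]
By \eqref{eq:theta} and the usual comparison of lattice points with unit cubes, they contain $\theta_nd^n+O(d^{n-1})$ points of $\Gamma$. In the same way,
\begin{equation}\label{eq:W}
W(d\pm1)=\theta_nd^n+O(d^{n-1}).
\end{equation}

\subsection{Separation of time scales}

The next lemma is a form of the theorem of Fisher and Fuller \cite{FF58}.

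\begin{lemma}\label{lem:FF}
Let $A$ be a real $n\times n$ matrix whose leading principal minors $M_1,\dots,M_n$ are nonzero, and put $M_0=1$. For small $\delta>0$, the matrix $\operatorname{diag}(1,\delta,\dots,\delta^{n-1})A$ has $n$ nonzero real eigenvalues, whose signs are those of the ratios $M_k/M_{k-1}$, $1\leq k\leq n$.
\end{lemma}

\begin{proof}
The sum of the principal minors of order $j$ of this matrix is $\delta^{j(j-1)/2}(M_j+o(1))$. Evaluate the characteristic polynomial at $\delta^{k-1}\mu$. The $j$-th term carries $\delta$ to the power $j(j-1)/2+(k-1)(n-j)$, which is minimal exactly for $j=k-1$ and $j=k$. After division by this minimal power, the polynomial tends to $\pm\mu^{n-k}(M_{k-1}\mu-M_k)$. The simple real root $M_k/M_{k-1}$ of the limit gives a real eigenvalue $\delta^{k-1}(M_k/M_{k-1}+o(1))$. For small $\delta$ these $n$ eigenvalues are distinct.
\end{proof}

\section{Global residues and restrictions on the Morse indices}\label{sec:residues}

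\subsection{The Petrovsky--Oleinik--Khovanskii inequality}

We recall the following result from \cite{PO49,Kho79}, with its proof.

\begin{proposition}\label{prop:POK}
Let $f$ be a regular system with Jacobian $J$, and let $q$ be a real polynomial of degree at most $e$ that vanishes at no complex zero of $f$. Let $N_+$ and $N_-$ be the numbers of real zeros of $f$ with $qJ>0$ and $qJ<0$. Then
\[
|N_+-N_-|\leq W(e)\qquad\text{and}\qquad N_\pm\leq\tfrac12\big(d^n+W(e)\big).
\]
\end{proposition}

\begin{proof}
The algebra $\mathcal A=\R[x]/\langle f_1,\dots,f_n\rangle$ is a product of copies of $\R$, one for each real zero, and of $\C$, one for each pair of conjugate zeros. The symmetric bilinear form
\[
B(u,w)=\sum_{f(\xi)=0}\frac{q(\xi)u(\xi)w(\xi)}{J(\xi)}
\]
on $\mathcal A$ is nondegenerate, and each factor $\C$ has signature zero. So $B$ has signature $N_+-N_-$.

Filter $\mathcal A$ by degree. The associated graded algebra is a quotient of the complete intersection defined by the leading forms of $f$. Both have dimension $d^n$, so they coincide, and their Hilbert series is $(1+T+\dots+T^{d-1})^n$. Hence the polynomials $u$ with $2\deg u<n(d-1)-e$ span a subspace of $\mathcal A$ of dimension
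\[
\#\{\xi\in\Gamma:\ 2s(\xi)<n(d-1)-e\}=\tfrac12\big(d^n-W(e)\big).
\]
By Theorem~\ref{thm:EJ}, $B$ vanishes identically on this subspace. So the signature is at most $W(e)$ in absolute value. The second inequality follows, since $N_++N_-\leq d^n$.
\end{proof}

\subsection{The divergence as a weight}

At a hyperbolic equilibrium of Morse index $i$, the Jacobian has sign $(-1)^{n-i}$. The divergence is negative at attractors and positive at repellers.

\begin{corollary}\label{cor:upper}
Let $X$ be a vector field of degree at most $d$ on $\R^n$.
\begin{enumerate}
\item Each of the sums $\sum_{i\text{ even}}c_i$ and $\sum_{i\text{ odd}}c_i$ is at most $\frac12(d^n+W(0))$.
\item If $n$ is odd, then $c_0+c_n\leq\frac12(d^n+W(d-1))$.
\item If $X$ is hyperbolic, then $|\sum_i(-1)^ic_i|\leq W(2)$.
\item If $X$ is hyperbolic and $n$ is odd, then $c_0+c_n-\sum_{0<i<n}c_i\leq W(d+1)$.
\end{enumerate}
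\end{corollary}

\begin{proof}
The hyperbolic equilibria are finite in number, and they persist with their Morse indices under small perturbations. Replace $X$ by a close regular field. Item (1) is Proposition~\ref{prop:POK} with $q=1$. For (2), let $q$ be the divergence plus a small generic constant. Then $qJ>0$ at all attractors and repellers.

If $X$ is hyperbolic, choose first an open ball $\{|x|<R\}$ that contains all its equilibria. For a small enough perturbation, the equilibria in the closed ball are exactly the continuations of those of $X$. After a slight change of $R$, the polynomial $b=R^2-\sum x_i^2$ vanishes at no complex zero of the perturbed field. Summing over real zeros, we have
\[
\sum_{|\xi|<R}\sgn(qJ)(\xi)=\frac12\sum_\xi\sgn(qJ)(\xi)+\frac12\sum_\xi\sgn(bqJ)(\xi).
\]
If $\deg q\leq e$, the right hand side is at most $W(e+2)$ in absolute value. The same two choices of $q$ give (3) and (4).
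\end{proof}

\section{Vector fields with prescribed Morse indices}\label{sec:indices}

In this section $n\geq3$.

\subsection{Admissible systems}

The \emph{grid lines} are the $d^{n-1}$ lines parallel to the $x_{n-1}$-axis that meet $\Gamma$.

\begin{definition}
A real polynomial $\varphi$ of degree $d$ is \emph{admissible} if the monomial $x_{n-1}^d$ occurs in it and its restriction to each grid line has only simple complex roots.
\end{definition}

For an admissible $\varphi$, the system
\begin{equation}\label{eq:base}
\big(p(x_n),\ p(x_1),\ \dots,\ p(x_{n-2}),\ \varphi\big)
\end{equation}
is regular. Its set $Z$ of real zeros lies on the grid lines, and its Jacobian is
\[
J_0=(-1)^{n-1}p'(x_n)\,p'(x_1)\cdots p'(x_{n-2})\,\frac{\partial\varphi}{\partial x_{n-1}} .
\]
We say that $\xi\in Z$ is \emph{even} if $(-1)^{nd-1}J_0(\xi)>0$, and \emph{odd} otherwise. Along each grid line, even and odd points alternate.

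The basic example is $\varphi=p(x_{n-1})$. In this case $Z=\Gamma$, and the parity of $\xi$ is that of the integer $s(\xi)$.

\subsection{The perturbation}

\begin{proposition}\label{prop:indices}
Let $\varphi$ be admissible. Let $g,h$ be real polynomials in one variable, of degree at most $d-1$, with no root in $s(Z)$. For $\xi\in Z$, let $u(\xi)$ be the number of positive terms in the list
\[
\underbrace{g,\ \dots,\ g}_{n-2},\ g^nh,
\]
evaluated at $s(\xi)$. Then there is a hyperbolic vector field of degree $d$ whose equilibria are in bijection with $Z$, such that the Morse index of the equilibrium corresponding to $\xi$ is the element of $\{u(\xi),u(\xi)+1\}$ that has the parity of $\xi$.
\end{proposition}

\begin{proof}
Let $G$ and $H$ be antiderivatives of $g$ and $h$. We choose three small positive parameters $\varepsilon,\eta,\delta$, in this order. All the systems below have degree $d$ and are regular, and we identify their real zeros with $Z$ by continuity.

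\smallskip

\emph{Step 1.} Put $x_0=x_n$ and
\[
f_i=p(x_{i-1})+\varepsilon x_i\quad(1\leq i\leq n-2),\qquad
f_{n-1}=p(x_{n-2})+\varepsilon H(s),\qquad
f_n=\varphi .
\]
For $\varepsilon=0$ this is \eqref{eq:base}. Fix $\varepsilon>0$ so small that $g(s)$, $h(s)$ and the Jacobian keep their signs at the real zeros. The matrix $(\partial f_i/\partial x_j)_{1\leq i,j\leq n-1}$ is lower triangular, with diagonal $\varepsilon,\dots,\varepsilon,\varepsilon h(s)$.

\smallskip

\emph{Step 2.} Let $m=\lfloor(n-1)/2\rfloor$ and $\eta_j=\eta^{m+1-j}$. Put
\[
F_{2j-1}=f_{2j-1}+\eta_jG(s)\qquad(1\leq j\leq m),
\]
and $F_i=f_i$ for all other $i$. Consider the vector field $Y$ given by
\begin{gather*}
\dot x_{2j}=F_{2j-1},\qquad \dot x_{2j-1}=-F_{2j}\qquad(1\leq j\leq m),\\
\dot x_{n-1}=F_{n-1}\quad\text{if $n$ is even},\qquad\qquad \dot x_n=\kappa F_n,
\end{gather*}
where the sign $\kappa=\pm1$ is chosen below. Order the coordinates as
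\[
x_2,\ x_1,\ x_4,\ x_3,\ \dots,\ x_{2m},\ x_{2m-1},\ x_{2m+1},\ \dots,\ x_n,
\]
and let $M_k$ be the leading principal minors of $DY$ in this order, at an equilibrium. We claim that, for small $\eta$,
\begin{equation}\label{eq:minors}
\sgn M_k=\sgn g(s)^k\quad(0\leq k\leq n-2),\qquad \sgn M_{n-1}=\sgn h(s).
\end{equation}

The matrix $DY$ is obtained from $DF$ by interchanging the columns $2j-1$ and $2j$ and negating the row $2j$, for each $j\leq m$, and by multiplying the last row by $\kappa$. A column interchange and a row negation together preserve the determinant. So by Step~1, as $\eta\to0$, we have $M_k\to\varepsilon^k$ for even $k\leq n-2$, and $M_{n-1}\to\varepsilon^{n-1}h(s)$.

It remains to treat $k=2j-1$ with $1\leq j\leq m$. The last column of this minor consists, up to signs, of the derivatives of $F_1,\dots,F_{2j-1}$ with respect to $x_{2j}$. Since $2j\leq n-1$, none of $f_1,\dots,f_{2j-1}$ involves $x_{2j}$. Thus this column has the entry $\eta_lg(s)$ in row $2l-1$, for $l\leq j$, and zeros elsewhere. Expanding along it gives
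\[
M_{2j-1}=g(s)\Big(\eta_jM_{2j-2}+\sum_{l<j}\eta_lC_l\Big),
\]
where the cofactors $C_l$ stay bounded as $\eta\to0$. Since $\eta_l/\eta_j\to0$ for $l<j$ and $M_{2j-2}\to\varepsilon^{2j-2}$, the sign of $M_{2j-1}$ is that of $g(s)$. This proves \eqref{eq:minors}, and we fix such an $\eta$.

Finally, $M_n=\kappa\det DF$ has the sign of $\kappa J_0$. We choose $\kappa$ so that this sign is $(-1)^n$ at even points and $(-1)^{n-1}$ at odd points.

\smallskip

\emph{Step 3.} Multiply the $k$-th component of $Y$, in the above order, by $\delta^{k-1}$. This does not move the equilibria. By Lemma~\ref{lem:FF}, for small $\delta$ they are all hyperbolic, and the signs of the eigenvalues are those of the ratios $M_k/M_{k-1}$. By \eqref{eq:minors}, the first $n-1$ ratios have the signs of the list in the statement. So the Morse index $i$ is $u(\xi)$ or $u(\xi)+1$. As the Jacobian has sign $(-1)^{n-i}$, our choice of $\kappa$ shows that $i$ has the parity of $\xi$.
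\end{proof}

Example~\ref{ex:quadratic} is the case $n=3$, $d=2$, $\varphi=p(x_2)$, $g=3-2s$ and $h=1$.

\subsection{Distributing the indices among the layers}

Let $E\geq d^{n-1}$ be an error term. We consider the following conditions on an admissible polynomial $\varphi$.
\begin{enumerate}
\item[(H1)] Every point of $Z$ lies in a layer, and each layer contains $O(d^{n-1})$ points of $Z$.
\item[(H2)] If $n$ is odd, then after discarding $O(E)$ points from each set, the points of $Z$ and of $\Gamma$ in the central layers correspond under a bijection that preserves the layer and the parity.
\end{enumerate}
They hold trivially for $\varphi=p(x_{n-1})$ and $E=d^{n-1}$. We denote by $\bfe_0,\dots,\bfe_n$ the standard basis of $\R^{n+1}$.

\begin{proposition}\label{prop:mix}
Let $\varphi$ satisfy {\rm(H1)} and {\rm(H2)}. Let $\alpha,\beta,\gamma,\omega\geq0$ be such that
\[
(\alpha+\beta+\gamma+\omega)\,d^n=|Z|+O(E),
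\]
with $\beta\leq\theta_n$ if $n$ is odd and $\beta=0$ if $n$ is even. Then there is a hyperbolic vector field $X$ of degree $d$ with $|Z|$ equilibria and
\[
c(X)=\frac{d^n}2\Big(\alpha(\bfe_0+\bfe_1)+\beta(\bfe_0+\bfe_n)+\gamma(\bfe_{n-1}+\bfe_n)+\omega(\bfe_1+\bfe_2)\Big)+O(E).
\]
\end{proposition}

\begin{proof}
We may assume that $d\geq5$, since otherwise any field given by Proposition~\ref{prop:indices} will do. If $n$ is odd, the central layers contain $\theta_nd^n+O(E)$ points of $Z$. By (H1), we can choose a set $I_\beta$ of at most $d-4$ consecutive central layers that contain $\beta d^n+O(E)$ points of $Z$. If $n$ is even, let $I_\beta$ be empty.

List the remaining layers in increasing order. Again by (H1), we can cut this list at two places into parts $I_\alpha,I_\gamma,I_\omega$ that contain $\alpha d^n$, $\gamma d^n$ and $\omega d^n$ points of $Z$, each up to $O(E)$. We prescribe the signs of $g$ and $h$ on the $j$-th layer as follows.
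\[
\begin{array}{l|c|c|c|c}
&g&h&u&\text{Morse indices}\\ \hline
j\in I_\alpha&-&(-1)^{n+1}&0&0,\ 1\\
j\in I_\gamma&+&+&n-1&n-1,\ n\\
j\in I_\omega&-&(-1)^n&1&1,\ 2\\
j\in I_\beta,\ j\text{ even}&-&+&0&0,\ 1\\
j\in I_\beta,\ j\text{ odd}&+&+&n-1&n-1,\ n
\end{array}
\]
Each of the two sign sequences changes at most $d-5$ times inside $I_\beta$ and at most $4$ times elsewhere. So it is realized by a polynomial of degree at most $d-1$ with roots in $\Z+\frac12$. We apply Proposition~\ref{prop:indices} to these polynomials and obtain the last two columns of the table.

Each of $I_\alpha,I_\gamma,I_\omega$ is a union of at most two runs of consecutive layers. Since parities alternate along the $d^{n-1}$ grid lines, each of them contains as many even as odd points, up to $O(d^{n-1})$. This gives the terms in $\alpha$, $\gamma$ and $\omega$.

If $I_\beta$ is not empty, then $n$ is odd, and $I_\beta$ is balanced in the same way. By (H2), all but $O(E)$ of its points have the parity of their layer. Among these, the even ones have Morse index $0$ and the odd ones have Morse index $n$. This gives the term in $\beta$.
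\end{proof}

\section{Systems with fewer real zeros}\label{sec:fewer}

The polytope $\mathcal P$ contains the point $(\frac13,0,0,\frac13)$, which asks for about $\frac23d^3$ equilibria and almost no saddles. To reach it we have to remove the points of the grid outside the central layers. In this section $n=3$, and we study
\begin{equation}\label{eq:philambda}
\varphi_\lambda=p(x_2)+\lambda\,p\big(s-d+\tfrac32\big),\qquad0<\lambda<1 .
\end{equation}
On a grid line, with coordinate $y=x_2$, it restricts to
\[
\phi(y)=p(y)+\lambda\,p(y-\tau),\qquad \tau=d-\tfrac32-x_1-x_3 .
\]
Here $\tau\in\Z+\frac12$ and $|\tau|\leq d-\frac12$, and the central layers correspond to $\tau<y<\tau+d-1$. The substitution $y\mapsto d-1-y$ changes the sign of $\tau$, so it is enough to study $\tau>0$.

\subsection{Real roots along a grid line}

Put $\rho(y)=p(y)/p(y-\tau)$, so that the roots of $\phi$ are the solutions of $\rho=-\lambda$. For each integer $k$ with $0\leq k\leq\tau-2$, let $m_k$ be the maximum of $|\rho|$ on $[k,k+1]$.

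\begin{lemma}\label{lem:line}
Let $\tau>0$, and assume that $\phi$ has only simple roots.
\begin{enumerate}
\item Every interval of length $1$ contains $O(1)$ roots of $\phi$. There is at most one root with $y<0$, and none with $y\geq d$.
\item We have $0<m_k<1$, and no value occurs more than twice among the $m_k$. If $\lambda\neq m_k$, then $(k,k+1)$ contains two roots when $\rho$ is negative on it and $m_k>\lambda$, and no root otherwise.
\item With $O(\log d)$ exceptions, every interval $(k-\frac12,k+\frac12)\subset[\tau,d-1]$ with $k\in\Z$ contains exactly one root, and at this root $\phi'$ has the sign of $p'(k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let
\[
\psi=\log|\rho|=\sum_{k=0}^{d-1}\log|y-k|-\sum_{k=0}^{d-1}\log|y-\tau-k| .
\]
The zeros and poles of $\rho$ divide $\R$ into intervals of three kinds.
\begin{itemize}
\item On the two unbounded intervals $\psi'<0$, as one sees by pairing the $k$-th terms of the two sums.
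\item An interval bounded by two zeros has length $1$, and all the poles lie on one side of it, at distance at least $\frac12$. The endpoints contribute at most $-8$ to $\psi''$, and the poles at most $\sum_{i\geq0}(i+\frac12)^{-2}=\pi^2/2$. So $\psi''<0$. Likewise, $\psi''>0$ between two consecutive poles.
\item An interval bounded by a zero and a pole has length $\frac12$. The contributions of the endpoints to $\frac12\psi'''$ have the same sign, and their sum has absolute value at least $128$. All the other terms add up to at most $16\,\zeta(3)<20$ in absolute value. So $\psi'''\neq0$.
\end{itemize}
Hence $\psi$ takes each value at most three times on each interval, and at most once on $(-\infty,0)$.

Next, $|p|<d!$ on $(-1,d)$, while $p$ increases from $p(d)=d!$ on $[d,\infty)$. So $|\rho|>1$ for $y\geq d$. This completes the proof of (1).

The substitution $y\mapsto d-1+\tau-y$ replaces $\rho$ by $1/\rho$. Thus $|\rho|<1$ for $y\leq\tau-1$, and $m_k<1$. The count of the roots in $(k,k+1)$ follows from the strict concavity of $\psi$ there. For non-integral $y\in(0,\tau-1)$ we have
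\[
\left|\frac{\rho(y+1)}{\rho(y)}\right|=\frac{y+1}{d-1-y}\Big(1+\frac d{\tau-1-y}\Big),
\]
which is strictly increasing in $y$. If it is less than $1$ on $(k,k+1)$ then $m_{k+1}<m_k$, and if it is greater than $1$ there then $m_{k+1}>m_k$. At most one $k$ is in neither case. So the sequence $(m_k)$ consists of a strictly decreasing part followed by a strictly increasing part. This proves (2).

We turn to (3). The endpoints of the interval $I=(k-\frac12,k+\frac12)$ are roots of $p(y-\tau)$. So $\phi$ agrees with $p$ at both, and changes sign on $I$. If the root in $I$ is unique, the statement on $\phi'$ follows. Call $I$ \emph{exceptional} if it contains several roots.

Let $L(y)=\log\big(y!\,(d-1-y)!\big)$, where the factorials are defined by the gamma function. By the reflection formula, $\pi|p(y)|=e^{L(y)}|\sin\pi y|$ on $[0,d-1]$. On this interval $0<L''\leq\pi^2/3$ and $|L'|\leq1+\log d$. Therefore, on $[\tau,d-1]$,
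\[
\psi=\log|\tan\pi y|+\Lambda,\qquad\Lambda(y)=L(y)-L(y-\tau),
\]
where $0<\Lambda'\leq K:=2+2\log d$ and $|\Lambda''|\leq\pi^2/3$.

Suppose that $I$ is exceptional. All its roots lie in the half of $I$ on which $\rho<0$. They are simple, so $\psi'$ takes both signs at them. The derivative of $\log|\tan\pi y|$ has constant sign on that half, and absolute value $\pi(|\tan\pi y|+|\cot\pi y|)$. So at some root $y_I\in I$ we have
\[
2\pi\leq\pi\big(|\tan\pi y_I|+|\cot\pi y_I|\big)<\Lambda'(y_I)\leq K .
\]
Since $\psi(y_I)=\log\lambda$, this gives $|\Lambda(y_I)-\log\lambda|\leq\log K$. It also gives $\Lambda'>2\pi-\pi^2/3>2$ on all of $I$. If there are $b\geq2$ exceptional intervals, the increasing function $\Lambda$ thus grows by at least $2(b-2)$ between the first and the last of the points $y_I$. Hence $b\leq\log K+2$.
\end{proof}

\subsection{Choosing the number of real zeros}

\begin{proposition}\label{prop:fewer}
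For every $t\in[\frac23,1]$ there is $\lambda\in(0,1)$ such that $\varphi_\lambda$ is admissible, satisfies {\rm(H1)} and {\rm(H2)} with $E=d^2\log d$, and has $|Z|=td^3+O(E)$.
\end{proposition}

\begin{proof}
The coefficient of $x_2^d$ in \eqref{eq:philambda} is $1+\lambda$. On each grid line, the discriminant of $\phi$ is a polynomial in $\lambda$ that does not vanish at $\lambda=0$. We exclude the countably many $\lambda$ for which some $\phi$ has a multiple root or a root in $\Z+\frac12$, as well as the values $m_k$. For all other $\lambda$, the polynomial $\varphi_\lambda$ is admissible. Conditions (H1) and (H2) then follow from items (1) and (3) of Lemma~\ref{lem:line}, summed over the $d^2$ grid lines.

Let $N(\lambda)$ be the total number of roots counted in item (2), over all grid lines. By the same lemma, $Z$ has $N(\lambda)+O(d^2)$ points outside the central layers. So
\[
|Z|=\tfrac23d^3+N(\lambda)+O(E).
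\]
By item (2), $N$ is a step function whose jumps have size at most $4d^2$, and it vanishes for $\lambda$ close to $1$. For $\lambda$ close to $0$ all the zeros are real, so that $N(\lambda)=\frac13d^3+O(E)$. Hence some allowed $\lambda$ has $N(\lambda)=(t-\frac23)d^3+O(E)$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Part i) follows from items (1) and (2) of Corollary~\ref{cor:upper}, together with \eqref{eq:W} and $W(0)=O(d^{n-1})$.

For part ii), let $(a,r)\in\mathcal R_n$ and put
\[
\beta=\max(0,\,2a+2r-1),\quad \alpha=2a-\beta,\quad \gamma=2r-\beta,\quad \omega=1-2a-2r+\beta .
\]
These numbers add up to $1$, and they are nonnegative because $a,r\leq\frac12$. By the definition of $\mathcal R_n$, we have $\beta=0$ for even $n$ and $\beta\leq\theta_n$ for odd $n$. Apply Proposition~\ref{prop:mix} with $\varphi=p(x_{n-1})$ and $E=d^{n-1}$. The resulting field is maximal. Since $n\geq3$, it has
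\[
c_0=\tfrac12(\alpha+\beta)d^n+O(d^{n-1}),\qquad c_n=\tfrac12(\beta+\gamma)d^n+O(d^{n-1}),
\]
as required.

Finally, apply Proposition~\ref{prop:indices} with the same $\varphi$ and the constants $g=-1$ and $h=(-1)^{n+1}$. Then $u=0$ everywhere, and the $\lceil d^n/2\rceil$ even points of $\Gamma$ give attractors. If $n$ is odd and $d$ is even, then $W(0)=0$, and Corollary~\ref{cor:upper} shows that $d^n/2$ cannot be exceeded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Part i) follows from B\'ezout's theorem and items (3) and (4) of Corollary~\ref{cor:upper}, since $W(2)\leq3d^2$ and $W(d+1)=\frac23d^3+O(d^2)$.

For part ii), let $v\in\mathcal P$ and $t=v_0+v_1+v_2+v_3$. Assume first that $t\geq\frac23$, and put
\begin{alignat*}{2}
\alpha&=2\min(v_0,v_1),&\qquad \beta&=2\max(0,\,v_0-v_1),\\
\gamma&=2\min(v_2,v_3),&\qquad \omega&=2\max(0,\,v_1-v_0).
\end{alignat*}
Since $v_0-v_1=v_3-v_2$, we have
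\[
2v=\alpha(\bfe_0+\bfe_1)+\beta(\bfe_0+\bfe_3)+\gamma(\bfe_2+\bfe_3)+\omega(\bfe_1+\bfe_2).
\]
In particular $\alpha+\beta+\gamma+\omega=t$. Moreover,
\[
\beta=\max(0,\,v_0-v_1-v_2+v_3)\leq\tfrac23=\theta_3 .
\]
Proposition~\ref{prop:mix}, applied to the polynomial $\varphi_\lambda$ of Proposition~\ref{prop:fewer}, gives the required field.

Assume now that $t<\frac23$, and let $d'=\lfloor(3t/2)^{1/3}d\rfloor\leq d$. If $d'<2$, then $d^3v=O(1)$ and we take a nonzero constant field. Otherwise, put $v'=\frac2{3t}v$. Its coordinates add up to $\frac23$, so the last inequality defining $\mathcal P$ holds automatically, and $v'\in\mathcal P$. The previous case, in degree $d'$, gives a hyperbolic field with
\[
c(X)=d'^{\,3}v'+O(d^2\log d)=d^3v+O(d^2\log d).\qedhere
\]
\end{proof}

\section{Open questions}\label{sec:open}

Our results leave the terms of order $d^{n-1}$ undetermined in general.

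\begin{question}
When $n\geq3$ and $n(d-1)$ is even, the largest number of attractors lies between $\lceil d^n/2\rceil$ and $\frac12(d^n+W(0))$. What is its exact value? In $\R^3$, Corollary~\ref{cor:upper} gives $c_0+c_3\leq(5d^3+d)/6$. Is this bound attained? For $d=2$ it equals $7$, while Example~\ref{ex:quadratic} reaches $6$.
\end{question}

\begin{question}
What is the set of limits of $c(X)/d^n$ for hyperbolic fields when $n\geq4$? Is it a polytope? Further restrictions may come from taking other Routh--Hurwitz polynomials of $DX$ as the weight in Proposition~\ref{prop:POK}. A first test is whether $(\frac12,0,0,\frac12,0)$ is a limit for $n=4$.
\end{question}

\begin{question}
What is the analogue of $\mathcal P$ for gradient fields? The construction of Section~\ref{sec:indices} relies on a Jacobian matrix that is far from symmetric. In particular, it does not decide whether a polynomial of degree $d$ in three variables can have $(\frac12-o(1))d^3$ local minima.
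\end{question}

\end{document}
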